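# Rota–Baxter operators on cocommutative Hopf algebras over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov proved that, in characteristic zero, Rota–Baxter operators on $U(\mathfrak g)$ and $k[G]$ correspond to Rota–Baxter operators on $\mathfrak g$ and $G$. We prove a correspondence for every cocommutative Hopf algebra over every field. In characteristic $p$ new data appear: one splitting of an explicit extension of restricted Lie algebras for each higher Frobenius kernel. We deduce a cohomological criterion for a Lie algebra operator to extend uniquely. For a reductive group of semisimple rank $\ell$, every restricted operator extends to the distribution algebra if $p>24^\ell$, and an exponential bound is necessary. We also list all operators on the distribution algebras of $SL_2$ and its Frobenius kernels for $p>2$.

## 1. Introduction

### 1.1 Setting

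Let $H$ and $A$ be cocommutative Hopf algebras over a field $k$. Let $\triangleright$ be an action of $A$ on $H$ for which the bialgebra structure maps of $H$ are $A$-linear. No finiteness is assumed. A *Rota–Baxter operator* is a coalgebra map $B:H\to A$ such that
$$B(x)B(y)=B\big(x_{(1)}(B(x_{(2)})\triangleright y)\big).\tag{1}$$
We write $\mathrm{RB}(H,A)$ for the set of these operators. Goncharov's definition [G] is the *adjoint case*: $A=H$ and $a\triangleright x=a_{(1)}xS(a_{(2)})$. The general definition is due to Li, Sheng and Tang [LST].

Let $D=H\#A$ be the smash product and let $\pi=\mathrm{id}\otimes\varepsilon:D\to H$. The *graph* $L_B$ of $B$ is the image of the coalgebra map $\gamma_B(x)=x_{(1)}\#B(x_{(2)})$.

Put $\mathfrak g=\operatorname{Prim}H$, $\mathfrak a=\operatorname{Prim}A$ and $\mathfrak d=\operatorname{Prim}D=\mathfrak g\rtimes\mathfrak a$. A linear map $R:\mathfrak g\to\mathfrak a$ is a Rota–Baxter operator (of weight 1) if
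$$[Rx,Ry]=R(Rx\triangleright y-Ry\triangleright x+[x,y]).$$
Equivalently, its graph $\mathfrak l$ is a subalgebra of $\mathfrak d$. In characteristic $p$, $R$ is *restricted* if $\mathfrak l$ is closed under $p$-th powers. We then write $\mathfrak g_R$ for $\mathfrak g$ with the restricted Lie structure transported from $\mathfrak l$.

For groups, the Rota–Baxter identity is $\beta(g)\beta(g')=\beta(g(\beta(g)\triangleright g'))$.

### 1.2 Previously known results

* Goncharov [G, Theorems 1 and 2] proved the correspondences for $k[G]$ and $U(\mathfrak g)$ in characteristic zero.
* Li, Sheng and Tang [LST] treated general actions and gave the description by graphs. Zhu and Di [ZD] proved a Cartier–Gabriel–Kostant theorem for these operators.
* In characteristic $p$, Li and Ou introduced restricted operators, characterized them by their graphs, and extended them to the restricted enveloping algebra $u(\mathfrak g)$ [LO, Theorem 4.18]. See also [BM].
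* Bai, Guo and Wang [BGW] apply Goncharov's theorem to $\operatorname{Dist}(G)=U(\mathfrak g)$ in characteristic zero. Operators on affine group schemes are differentiated in [LMT].

These correspondences rely on $H$ being generated by group-like and primitive elements. In characteristic $p$, this fails for the distribution algebra of every smooth group of positive dimension. I know of no earlier general correspondence covering such Hopf algebras.

### 1.3 Results

Let $H^\circ$ be the irreducible component of $1$ in $H$. In characteristic $p$, let $V^r:H\to H^{(r)}$ be the iterated Verschiebung to the $r$-th Frobenius twist, and let $H_r$ be its Hopf kernel (see §2). Then $H^\circ=\bigcup_rH_r$. Put
$$\mathfrak g_r=\operatorname{Prim}(V^rH_{r+1})\subseteq\mathfrak g^{(r)}.$$
If $H=\operatorname{Dist}(G)$ with $G$ smooth, then $H_r$ is the distribution algebra of the $r$-th Frobenius kernel, and $\mathfrak g_r=\mathfrak g^{(r)}$.

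Write $\delta z=\Delta z-z\otimes1-1\otimes z$. For $r\ge1$ and $b\in\mathrm{RB}(H_r,A)$, let $K=L_b$ and $K^+=K\cap\ker\varepsilon$. Define
$$\mathcal P(b)=\{z\in D:\delta z\in K^+\otimes K^+\},\qquad \mathcal E(b)=\{z\in\mathcal P(b):[z,K]\subseteq K\},$$
$$\mathfrak e(b)=\mathcal E(b)/K^+,\qquad \mathfrak c(b)=\{a\in\mathfrak a: b(a\triangleright x)=[a,b(x)]\text{ for all }x\in H_r\}.$$
These spaces are obtained from $b$ by solving linear equations.

Bars denote extension of scalars to an algebraic closure $\bar k$. We write $k_s$ for the separable closure and $\mathsf G(\cdot)$ for the group of group-like elements.

**Theorem A.** *Let $k$, $H$ and $A$ be arbitrary.*

**(1)** *Restriction is a bijection from $\mathrm{RB}(H,A)$ onto the set of pairs $(b,\beta)$, where $b\in\mathrm{RB}(H^\circ,A)$ and $\beta:\mathsf G(\bar H)\to\mathsf G(\bar A)$ is a Rota–Baxter operator of groups, such that:*

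* *(i) each $d_g=g\#\beta(g)$ normalizes $\bar L_b$;*
* *(ii) $\beta$ commutes with $\operatorname{Aut}(\bar k/k)$, and each $d_g\bar L_b$ is defined over $k_s$.*

*The inverse is given by $\bar B(gx)=\beta(g)\,\bar b(\beta(g)^{-1}\triangleright x)$ for $x\in\bar H^\circ$.*

**(2)** *In characteristic $0$, restriction identifies $\mathrm{RB}(H^\circ,A)$ with the Rota–Baxter operators $\mathfrak g\to\mathfrak a$. In characteristic $p$, it identifies $\mathrm{RB}(H_1,A)$ with the restricted ones.*

**(3)** *In characteristic $p$, $\mathrm{RB}(H^\circ,A)=\varprojlim\mathrm{RB}(H_r,A)$. Let $r\ge1$, $b\in\mathrm{RB}(H_r,A)$ and $R=b|_{\mathfrak g}$. Commutators and $p$-th powers in $D$ make $\mathfrak e(b)$ a restricted Lie algebra. The map $\theta=V^r\pi$ gives an exact sequence of restricted Lie algebras*
$$0\to\mathfrak c(b)\to\mathfrak e(b)\xrightarrow{\ \theta\ }\mathfrak g_R^{(r)},\qquad \operatorname{im}\theta\subseteq\mathfrak g_r.$$
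*The extensions of $b$ to $H_{r+1}$ correspond bijectively to the restricted subalgebras $\mathfrak s\subseteq\mathfrak e(b)$ that $\theta$ maps isomorphically onto $\mathfrak g_r$. The graph of the extension is the algebra generated by the preimage of $\mathfrak s$ in $\mathcal E(b)$.*

Condition (ii) is automatic if $H$ and $A$ are pointed. Its second half is automatic if $k$ is perfect.

Like Goncharov's theorems, which it contains, Theorem A reduces the problem to data on groups and Lie algebras. I claim no novelty for part (2), or for part (1) over algebraically closed fields of characteristic zero. The main new statement is part (3), which completes the correspondence over all fields. The following three theorems are also new.

Call $A$ *smooth* if coalgebra maps $C'\to A^\circ$ extend along all inclusions $C'\subseteq C$ of connected cocommutative coalgebras. Distribution algebras of smooth algebraic groups and of formal Lie groups are smooth, since their duals are power series rings.

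**Theorem B.** *Let $\operatorname{char}k=p$, and let $R:\mathfrak g\to\mathfrak a$ be a Rota–Baxter operator with graph $\mathfrak l$. If $\mathrm H^0(\mathfrak l,\mathfrak d/\mathfrak l)=0$, then $R$ is restricted and has at most one extension to $H^\circ$. If moreover $A$ is smooth and $\mathrm H^1(\mathfrak l,\mathfrak d/\mathfrak l)=0$, then it has exactly one.*

The cohomology here is ordinary Lie algebra cohomology. The remaining theorems concern the adjoint case in characteristic $p$.

**Theorem C.**

**(1)** *Let $G$ be a connected reductive group of semisimple rank $\ell$ over an algebraically closed field of characteristic $p>24^\ell$. A Rota–Baxter operator on $\operatorname{Lie}G$ extends to $\operatorname{Dist}(G)$ if and only if it is restricted.*

**(2)** *If $p\le2^{(n-3)/4}$, then over any field of characteristic $p$ some restricted Rota–Baxter operator on $\mathfrak{gl}_n$ does not extend even to $\operatorname{Dist}(GL_n)_2$.*

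Thus, by Bertrand's postulate, over algebraically closed fields the largest exceptional prime for $GL_n$ lies between $2^{(n-7)/4}$ and $24^{n-1}$ when $n\ge7$.

A smooth subgroup $\Gamma\subseteq G\times G$ whose Lie algebra is complementary to the diagonal defines an operator on $\operatorname{Dist}(G)$ (see §5.1).

**Theorem D.** *Let $G=SL_2$ over a field $k$ of characteristic $p>2$, and let $F$ raise matrix entries to the $p$-th power. The Rota–Baxter operators on $H=\operatorname{Dist}(G)$ are exactly those given by:*

* *(a) $G\times1$, the groups $\{(g,\sigma F^m(g))\}$ with $m\ge1$ and $\sigma\in PGL_2(k)$, and the groups obtained from these by interchanging the factors;*
* *(b) $P\times T$ and $T\times P$, where $P$ is a Borel $k$-subgroup and $T\not\subseteq P$ is a maximal $k$-torus;*
* *(c) $\Gamma_\lambda=\{(ut^{1+\lambda},u't^\lambda):u\in U,\ u'\in U',\ t\in T\}$, where $(TU,TU')$ is an ordered pair of opposite Borel $k$-subgroups and $\lambda\in\mathbb Z_p$.*

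*In (c), the operator is defined on $H_r$ using any integer congruent to $\lambda$ modulo $p^r$. Every operator on $H_r$ extends to $H$. If $k=\mathbb F_q$ and $r\ge1$, the number of operators on $H_r$ is*
$$2+2r(q^3-q)+p^rq(q+1).$$

## 2. Preliminaries

We use basic coalgebra theory and the PBW theorems as in [Mo]. We also use the following facts about a cocommutative Hopf algebra $L$.

**(F1)** (Kostant; [Mo, §5.6].) The irreducible components of $\bar L$ are the spaces $g\bar L^\circ$ for $g\in\mathsf G(\bar L)$, and $\bar L$ is their direct sum.

**(F2)** (Newman, Takeuchi; see [Ne] and [Ma, Theorem 1.3].) If $L\to Q$ is a surjective Hopf map, then $L$ is a coflat, equivalently injective, $Q$-comodule. If $K\subseteq L$ is a Hopf subalgebra, then $K$ is the space of coinvariants of $L$ over $L/LK^+$.

A coalgebra is *connected* if its coradical is one-dimensional. Connected bialgebras are Hopf algebras. Over a connected coalgebra, every nonzero comodule has a nonzero coinvariant.

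Put $\Delta_n=(\mathrm{id}-1\varepsilon)^{\otimes n}\Delta^{(n-1)}$. On $H$ these maps are $A$-linear, so $H^\circ=\bigcup\ker\Delta_n$ is $A$-stable.

**The Verschiebung.** Let $\operatorname{char}k=p$. The superscript $(r)$ denotes base change along $\lambda\mapsto\lambda^{p^r}$. For a cocommutative coalgebra $C$, the coalgebra map $V^r:C\to C^{(r)}$ is characterized by
$$f^{(r)}(V^rc)=f^{p^r}(c)\qquad(f\in C^*),\tag{2}$$
where the power is a convolution power. It is natural, commutes with tensor products, and satisfies $V^{r+1}=VV^r$. In particular, it is a Hopf map when $C$ is a Hopf algebra. The map $V$ kills primitive elements.

If $C$ has a distinguished group-like element $1$, put
$$C_r=\{c:c_{(1)}\otimes V^rc_{(2)}=c\otimes1\}.$$
This is the largest subcoalgebra on which $V^r$ is *trivial*, meaning equal to $1\varepsilon$. It is preserved by coalgebra maps fixing $1$. Applying (2) to finite-dimensional subcoalgebras shows that $\bigcup C_r$ is the irreducible component of $1$. Each $H_r$ is a Hopf subalgebra. It is $A$-stable because $V^r(a\triangleright x)=V^ra\triangleright V^rx$.

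**Lemma 1** (cf. [LST]). *Let $H'\subseteq H$ be an $A$-stable Hopf subalgebra. Then $B\mapsto L_B$ is a bijection from $\mathrm{RB}(H',A)$ onto the set of subbialgebras of $D$ that $\pi$ maps bijectively onto $H'$.*

*Proof.* Let $\rho=\varepsilon\otimes\mathrm{id}:D\to A$. Since $d=\pi(d_{(1)})\#\rho(d_{(2)})$, a coalgebra map into $D$ is determined by its composites with $\pi$ and $\rho$. Hence the subcoalgebras mapped bijectively onto $H'$ are exactly the graphs of coalgebra maps $B:H'\to A$.

For the coalgebra map $x\otimes y\mapsto\gamma_B(x)\gamma_B(y)$, the two composites are $x_{(1)}(B(x_{(2)})\triangleright y)$ and $B(x)B(y)$. So $L_B$ is closed under multiplication if and only if (1) holds. In that case $B(1)$ is an idempotent group-like element, hence equals $1$. ∎

The next lemma is a coalgebra form of the Milnor–Moore theorem. In characteristic $0$, read $u(\mathfrak s)$ as $U(\mathfrak s)$ and omit the word "restricted".

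**Lemma 2.** *Let $C$ be a connected cocommutative coalgebra, with $C=C_1$ if the characteristic is $p$. Let $\mathfrak s$ be a restricted Lie algebra. A coalgebra map $f:u(\mathfrak s)\to C$ that maps $\mathfrak s$ bijectively onto $\operatorname{Prim}C$ is bijective.*

*Proof.* The coradical filtration of $C$ is $F_n=\ker\Delta_{n+1}$. The map $\Delta_n$ embeds $F_n/F_{n-1}$ in the symmetric tensors of $(\operatorname{Prim}C)^{\otimes n}$.

Choose an ordered basis $(x_i)$ of $\mathfrak s$. The symmetric tensors have a basis $m_\alpha$, $|\alpha|=n$, where $m_\alpha$ is the sum of the distinct words containing each $f(x_i)$ exactly $\alpha_i$ times. For a PBW monomial $x^\alpha$ of degree $n$, we have $f(x^\alpha)\in F_n$ and $\Delta_nf(x^\alpha)=\alpha!\,m_\alpha$.

Choose $\xi_i\in C^*$ with $\xi_i(1)=0$ and $\xi_i(f(x_j))=\delta_{ij}$. For $c\in F_n$, the coefficient of $m_\alpha$ in $\Delta_nc$ is $(\prod\xi_i^{\alpha_i})(c)$. In characteristic $p$, (2) gives $\xi_i^p=0$, so only multi-indices with all $\alpha_i<p$ occur.

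Thus, in every characteristic, the PBW monomials of degree $n$ map to a basis of $F_n/F_{n-1}$. ∎

**Lemma 3.** *Let $\operatorname{char}k=p$. For each $y\in\mathfrak g_r$ there is $x\in H_{r+1}$ with $V^rx=y$ and $\delta x\in H_r^+\otimes H_r^+$.*

*Proof.* Put $Q=V^rH_{r+1}$. By (F2), the $Q$-comodule map $k1\to H_{r+1}$ extends to the subcomodule $k1+ky$ of $Q$. The image $x$ of $y$ satisfies
$$x_{(1)}\otimes V^rx_{(2)}=x\otimes1+1\otimes y.$$
Subtracting a scalar, we may assume $\varepsilon(x)=0$. Then $V^rx=y$ and $(\mathrm{id}\otimes V^r)\delta x=0$. Coassociativity gives
$$(\Delta\otimes\mathrm{id})\delta x+\delta x\otimes1=(\mathrm{id}\otimes\Delta)\delta x+1\otimes\delta x.$$
Applying $V^r$ to the last factor yields
$$\delta x\otimes1=\big(\mathrm{id}\otimes(\mathrm{id}\otimes V^r)\Delta\big)\delta x.$$
Hence $\delta x\in H\otimes H_r$. Cocommutativity and $\varepsilon(x)=0$ finish the proof. ∎

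## 3. Proof of Theorem A

### Part (1)

If $\beta$ is a Rota–Baxter operator of groups, the elements $d_g$ form a group. For $b\in\mathrm{RB}(H^\circ,A)$ and $x\in\bar H^\circ$ we have
$$\pi(d_g\gamma_{\bar b}(x))=g(\beta(g)\triangleright x).$$
By (F1), $\pi$ therefore maps $L'=\sum_gd_g\bar L_b$ bijectively onto $\bar H$.

Suppose $(b,\beta)$ is the restriction of $B$. Then $L'\subseteq\bar L_B$, so equality holds. This proves injectivity, and applying $\rho$ gives the formula for $\bar B$. Conjugation by $d_g$ preserves the irreducible component of $1$ in $\bar L_B$, which is $\bar L_b$. This gives (i).

Equivariance of $\beta$ is clear. An irreducible cocommutative coalgebra over $k_s$ stays irreducible over $\bar k$, because finite-dimensional local commutative algebras stay local under purely inseparable extension. So the components $d_g\bar L_b$ of $\bar L_B$ are defined over $k_s$. This gives (ii).

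Conversely, (i) makes $L'$ a subbialgebra. By (ii), it is defined over $k_s$ and Galois-stable. It therefore descends to a subbialgebra of $D$ that $\pi$ maps bijectively onto $H$. Apply Lemma 1.

### Part (2)

Let $H'=H^\circ$ in characteristic $0$, and $H'=H_1$ in characteristic $p$. For $B\in\mathrm{RB}(H',A)$, the graph of $B|_{\mathfrak g}$ is $\operatorname{Prim}L_B$, which is a (restricted) subalgebra.

Conversely, let $\mathfrak l$ be the graph of a (restricted) operator $R$. The composite $u(\mathfrak l)\to D\to H$ lands in $H'$, and is a bijection onto $H'$ by Lemma 2. So the algebra generated by $\mathfrak l$ is the graph of an extension of $R$. The graph of any other extension contains this algebra and hence equals it.

### Part (3)

The inverse limit statement follows from $H^\circ=\bigcup H_r$. Fix $b$, and write $\mathcal P,\mathcal E$ for $\mathcal P(b),\mathcal E(b)$. As a coalgebra $K$ is isomorphic to $H_r$. Thus $K$ is a Hopf subalgebra, $V^r(K^+)=0$, and $\operatorname{Prim}K=\mathfrak l$. Also $\varepsilon(\mathcal P)=0$.

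**Step 1: the restricted Lie structure.** For $z\in\mathcal E$ we have $[z,K]\subseteq K^+$. Hence $\hat z=z\otimes1+1\otimes z$ normalizes the nonunital algebra $K^+\otimes K^+$. For $z,w\in\mathcal E$ it follows that
$$\delta[z,w]=[\hat z,\delta w]+[\delta z,\hat w]+[\delta z,\delta w]\in K^+\otimes K^+.$$
By Jacobson's formula, $\delta(z^p)=(\hat z+\delta z)^p-\hat z^p$ also lies in $K^+\otimes K^+$. Both $[z,w]$ and $z^p$ normalize $K$. So $\mathcal E$ is a restricted Lie algebra, and $K^+$ is a restricted ideal.

**Step 2: the map $\theta$.** Let $z\in\mathcal P$. Then $V^rz$ is primitive, so $V^{r+1}$ is trivial on the subcoalgebra $K+kz$. Thus $z\in D_{r+1}$ and $\theta z\in\mathfrak g_r$.

If $f\in D^*$ vanishes on $K$, then $f^2$ vanishes on $K+kz$. Since $r\ge1$, (2) gives $f^{(r)}(V^rz)=0$. Therefore $V^rz\in\operatorname{Prim}K^{(r)}=\mathfrak l^{(r)}$. Since $V^r$ is an algebra map, $\theta=\pi^{(r)}V^r$ induces a restricted homomorphism $\mathfrak e(b)\to\mathfrak g_R^{(r)}$.

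**Step 3: the kernel.** We claim that
$$\ker(\theta|_{\mathcal P})=K^+\oplus\mathfrak a.\tag{3}$$
The sum is direct because $\pi$ is injective on $K$ and zero on $\mathfrak a$. It is clearly contained in the kernel.

Suppose $z\in\mathcal P$ and $\theta z=0$. Then $V^r$ is trivial on the subcoalgebra $H_r+k\pi z$, so $\pi z\in H_r^+$. The element $a=z-\gamma_b(\pi z)$ lies in $\mathcal P$ and satisfies $\pi a=0$. Hence $(\pi\otimes\pi)\delta a=0$. Injectivity of $\pi$ on $K$ gives $\delta a=0$, so $a\in\mathfrak a$. This proves (3).

For $a\in\mathfrak a$ and $x\in H_r$, direct computation in $D$ gives
$$[a,\gamma_b(x)]-\gamma_b(a\triangleright x)=x_{(1)}\#\big([a,b(x_{(2)})]-b(a\triangleright x_{(2)})\big).$$
The right side is killed by $\pi$, so it lies in $K$ only if it is zero. Applying $\rho$, we obtain
$$\mathfrak c(b)=\{a\in\mathfrak a:[a,K]\subseteq K\}.\tag{4}$$
Together, (3) and (4) prove exactness.

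**Step 4: from extensions to subalgebras.** Let $B$ extend $b$ to $H_{r+1}$, and put $L=L_B$. Then $\mathfrak s_B=(L\cap\mathcal E)/K^+$ is a restricted subalgebra. Since $L\cap\mathfrak a=0$, (3) shows that $\theta$ is injective on it.

Given $y\in\mathfrak g_r$, take $x$ from Lemma 3 and put $z=\gamma_B(x)$. Then $z\in L\cap\mathcal P$ and $\theta z=y$. The algebra map $(\mathrm{id}\otimes V^r)\Delta$ sends $z$ to $z\otimes1+1\otimes V^rz$, and sends $u\in K$ to $u\otimes1$. It therefore sends $[z,u]$ to $[z,u]\otimes1$. Thus
$$[z,u]\in L_r=\gamma_B(H_r)=K.$$
So $z\in\mathcal E$, and $\theta(\mathfrak s_B)=\mathfrak g_r$.

**Step 5: from subalgebras to extensions.** Let $\mathfrak s$ be as in the theorem, with preimage $\tilde{\mathfrak s}\subseteq\mathcal E$. Let $L$ be the algebra generated by $\tilde{\mathfrak s}$. Since $k1+\tilde{\mathfrak s}$ is a subcoalgebra of $D_{r+1}$, $L$ is a connected Hopf subalgebra of $D_{r+1}$ containing $K$.

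Since $[\tilde{\mathfrak s},K^+]\subseteq K^+$, the space $LK^+$ is a Hopf ideal. There is a surjective Hopf map $u(\mathfrak s)\to L/LK^+$.

Put $Q=V^rH_{r+1}$, so that $Q=Q_1$. The coalgebra map $V^r\pi=\pi^{(r)}V^r:L\to Q$ kills $LK^+$. The composite
$$u(\mathfrak s)\twoheadrightarrow L/LK^+\longrightarrow Q$$
restricts to the bijection $\theta:\mathfrak s\to\mathfrak g_r$. By Lemma 2 it is bijective. Hence $L/LK^+\to Q$ is an isomorphism of coalgebras.

By (F2), $L$ is now an injective $Q$-comodule with coinvariants $K$. The map $\pi:L\to H_{r+1}$ is a map of $Q$-comodules, and on coinvariants it is the bijection $K\to H_r$. Its kernel has no nonzero coinvariants, so is zero. Its image is then an injective comodule, so has a comodule complement. That complement has no nonzero coinvariants, so is zero as well.

By Lemma 1, $L$ is the graph of an operator $B$ on $H_{r+1}$. It extends $b$ because $K\subseteq L$.

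**Step 6: the constructions are inverse.** In Step 5, $\mathfrak s\subseteq\mathfrak s_B$, and both map bijectively onto $\mathfrak g_r$. In Step 4, the algebra generated by $L\cap\mathcal E$ is contained in $L$, and by Step 5 both map bijectively onto $H_{r+1}$. So both inclusions are equalities. ∎

We record a consequence for §6.

**Lemma 4.** *If $B$ corresponds to $\mathfrak s$, then $\mathfrak c(B)$ is the centralizer of $\mathfrak s$ in $\mathfrak c(b)$. If $\mathfrak c(B)=\mathfrak c(b)$, the extensions of $b$ to $H_{r+1}$ correspond to the restricted homomorphisms $\varphi:\mathfrak s\to\mathfrak c(b)$. For the extension $B_\varphi$, the algebra $\mathfrak c(B_\varphi)$ is the centralizer of $\varphi(\mathfrak s)$ in $\mathfrak c(b)$.*

*Proof.* Clearly $\mathfrak c(B)\subseteq\mathfrak c(b)$. We use (4). If $a\in\mathfrak c(b)$ normalizes $L_B$, then $[a,\mathfrak s]\subseteq\mathfrak s\cap\mathfrak c(b)=0$. If $[a,\mathfrak s]=0$, then $a$ normalizes $\tilde{\mathfrak s}$ and hence $L_B$.

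When $\mathfrak c(B)=\mathfrak c(b)$, we get $\mathfrak e(b)=\mathfrak s\times\mathfrak c(b)$. The restricted complements to $\mathfrak c(b)$ are then the graphs of the maps $\varphi$, and the first assertion applies to each of them. ∎

## 4. Proof of Theorem B

The vanishing of $\mathrm H^0$ says that $\mathfrak l$ is its own normalizer in $\mathfrak d$. Since $p$-th powers of elements of $\mathfrak l$ normalize $\mathfrak l$, the operator $R$ is restricted. For any extension $b$ of $R$ to $H_r$, the algebra $\mathfrak c(b)$ normalizes $\mathfrak l$, so $\mathfrak c(b)\subseteq\mathfrak a\cap\mathfrak l=0$. Theorem A gives uniqueness. For existence, it suffices to prove $\theta(\mathfrak e(b))=\mathfrak g_r$ for each such $b$.

Let $y\in\mathfrak g_r$ and take $x$ from Lemma 3. By smoothness, $b$ extends to a coalgebra map $b'$ on $H_r+kx$. Then $\gamma_{b'}(x)$ lies in $\mathcal P$ and maps to $y$. Using (3), we obtain an exact sequence
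$$0\to\mathfrak d/\mathfrak l\to\mathcal P/K^+\to\mathfrak g_r\to0.$$

By cocommutativity, $\delta$ is equivariant for the adjoint action $z\mapsto u_{(1)}zS(u_{(2)})$ of $K$. Also $V^r$ is trivial on $K$. So this is a sequence of $K$-modules, with trivial action on $\mathfrak g_r$. The two vanishing assumptions give an isomorphism
$$(\mathcal P/K^+)^{\mathfrak l}\xrightarrow{\ \sim\ }\mathfrak g_r.$$

The left side is a $K$-submodule. Indeed, $\xi u=u_{(1)}\big(S(u_{(2)})\xi u_{(3)}\big)$ for $\xi\in\mathfrak l$ and $u\in K$, and $\mathfrak l=\operatorname{Prim}K$ is stable under the right adjoint action. By the isomorphism, this submodule is trivial.

If $z$ represents one of its elements, then for $u\in K$,
$$uz=\big(u_{(1)}zS(u_{(2)})\big)u_{(3)}\in zu+K.$$
Thus $z\in\mathcal E$, and $\theta(\mathfrak e(b))=\mathfrak g_r$. ∎

## 5. Proof of Theorem C

### 5.1 The adjoint case

The map $x\#a\mapsto xa_{(1)}\otimes a_{(2)}$ identifies $D$ with the Hopf algebra $H\otimes H$. Under this identification:

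* $\pi(u\otimes w)=uS(w)$;
* $\mathfrak d=\mathfrak g\times\mathfrak g$, and $\mathfrak a$ is the diagonal;
* $\mathfrak l=\{(x+Rx,Rx):x\in\mathfrak g\}$.

Restricted operators are therefore the restricted subalgebras complementary to the diagonal.

Let $H=\operatorname{Dist}(G)$ with $G$ smooth. Suppose $\Gamma\subseteq G\times G$ is a smooth closed subgroup with Lie algebra $\mathfrak l$. The map $\Gamma\to G$, $(u,w)\mapsto uw^{-1}$, is étale at the identity. So $\pi:\operatorname{Dist}(\Gamma)\to H$ is bijective, and $\operatorname{Dist}(\Gamma)$ is the graph of an extension of $R$.

### 5.2 Existence

The next lemma is Nori's theorem [No, Theorem A] with an explicit bound. We include a proof because we need the bound.

**Lemma 5.** *Let $k$ be algebraically closed of characteristic $p>2n$, and let $\mathfrak h\subseteq\mathfrak{gl}_n$ be a Lie subalgebra. Let $\mathcal N$ be its set of nilpotent matrices, $\mathfrak n$ their span, and $E$ the algebraic group generated by $\exp\mathcal N$. Then $\operatorname{Lie}E=\mathfrak n$.*

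*Proof.* We may assume $n\ge2$. The group $E$ is generated by the one-parameter groups $\exp(kx)$, $x\in\mathcal N$. So it is connected and $\mathfrak n\subseteq\operatorname{Lie}E$. For $x\in\mathcal N$,
$$\operatorname{Ad}(\exp x)=\sum_{j\le2n-2}(\operatorname{ad}x)^j/j!.$$
Thus $E$ preserves $\mathfrak h$, $\mathcal N$ and $\mathfrak n$, and $\mathfrak n$ is an ideal of $\operatorname{Lie}E$. The same formula now shows that $E$ acts trivially on $\operatorname{Lie}E/\mathfrak n$. In particular, this quotient is abelian.

Let $U$ be the unipotent radical of $E$, with Lie algebra $\mathfrak u$. The reductive group $E/U$ is generated by unipotent elements, so it is semisimple, and its rank is less than $n$. Since $p>2n$, its Lie algebra is perfect. Hence $\operatorname{Lie}E=\mathfrak n+\mathfrak u$.

Put $\mathfrak u_0=\mathfrak n\cap\mathfrak u$. For $x\in\mathcal N$, the Lie algebra $kx+\mathfrak u_0$ lies in the Lie algebra of the unipotent group $\exp(kx)U$, so it is strictly triangular in some basis. The Baker–Campbell–Hausdorff formula applies because $p>n$. It shows that $U_0=\exp\mathfrak u_0$ is a closed connected unipotent subgroup of $E$ with Lie algebra $\mathfrak u_0$, and that
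$$\exp(x+y)\in\exp(x)U_0\qquad(x\in\mathcal N,\ y\in\mathfrak u_0).\tag{5}$$
The subgroup $U_0$ is normal, so lies in $U$. For $u\in U$ and $x\in\mathcal N$, we have $\operatorname{Ad}(u)x-x\in\mathfrak u_0$. By (5), $U/U_0$ is central in $E/U_0$.

Suppose $U\ne U_0$. Then some quotient of $E/U_0$ is a central extension of $E/U$ by $\mathbb G_a$. As $E/U$ is affine, this extension is given by a regular 2-cocycle. It splits, because the higher rational cohomology of a connected reductive group with trivial coefficients vanishes [J1, II.4.11]. So there is a nontrivial homomorphism $\chi:E\to\mathbb G_a$ that kills $U_0$.

Let $x\in\mathcal N$ and $c\in k^\times$. A nilpotent element of the Lie algebra of a reductive group is conjugate to all its nonzero multiples [J2, §2.10]. Applying this in $E/U$, we find $g\in E$ with $\operatorname{Ad}(g)x-cx\in\mathfrak n\cap\mathfrak u$. By (5), $\chi(\exp cx)=\chi(\exp x)$.

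The polynomial function $c\mapsto\chi(\exp cx)$ is therefore constant, and it vanishes at $0$. Thus $\chi$ kills all generators of $E$, a contradiction. Hence $U=U_0$ and $\mathfrak u\subseteq\mathfrak n$. ∎

*Proof of Theorem C(1).* Necessity follows from Theorem A(2). We prove sufficiency.

The isogeny $G\to G_{\rm ad}\times G/G_{\rm der}$ is étale, since the primes dividing the order of its kernel are at most $\ell+1$. It induces an isomorphism of distribution algebras. So we may assume
$$M:=G\times G=M'\times Z,$$
where $M'$ is adjoint of rank $2\ell$ and $Z$ is a torus. By §5.1, it suffices to show that every restricted subalgebra $\mathfrak l\subseteq\operatorname{Lie}M$ is the Lie algebra of a smooth closed subgroup.

*Nilpotent elements.* A semisimple group of rank $\ell$ has dimension at most $4\ell^2$. Hence $W=\operatorname{Lie}M'$ satisfies $2\dim W\le16\ell^2<p$. At these primes the Killing form of $W$ is nondegenerate, so all derivations of $W$ are inner, and $\operatorname{Ad}$ identifies $M'$ with $\operatorname{Aut}(W)^\circ$. Since $p>2\dim W$, exponentials of nilpotent derivations are automorphisms.

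Apply Lemma 5 to $\mathfrak l\cap W\subseteq\mathfrak{gl}(W)$. We obtain a smooth connected subgroup $E\subseteq M'$ whose Lie algebra $\mathfrak n$ is the span of the nilpotent elements of $\mathfrak l$. Every element of $M$ normalizing $\mathfrak l$ normalizes $E$.

*Tori.* We lift tori by a determinant bound, following an idea of Herpel and Stewart [HS]. Let $\mathfrak t$ be a maximal toral subalgebra of $\mathfrak l$. Every toral subalgebra of $\operatorname{Lie}M$ lies in the Lie algebra of a maximal torus [Hu, Theorem 13.3]. Choose such a torus $T$ for $\mathfrak t$, with root system $\Phi$.

Let $\Sigma$ be the set of differences $\alpha-\beta$, with $\alpha,\beta\in\Phi\cup\{0\}$, whose differentials vanish on $\mathfrak t$. Put
$$\Lambda=\mathbb Q\Sigma\cap X(T)\subseteq\mathbb Z\Phi.$$
Give $\mathbb Z\Phi$ the integral invariant form for which the shortest roots of each component have squared length $2$. Elements of $\Sigma$ have squared length at most $24$. Let $\Lambda'$ be the lattice spanned by a maximal independent subset of $\Sigma$. Hadamard's inequality gives
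$$[\Lambda:\Lambda']^2\le\det\operatorname{Gram}(\Lambda')\le24^{2\ell}<p^2.$$
The index is thus prime to $p$, so the differential of every element of $\Lambda$ vanishes on $\mathfrak t$. Hence $\mathfrak t\subseteq\operatorname{Lie}T'$, where $T'\subseteq T$ is the subtorus with character group $X(T)/\Lambda$.

By construction, $T'$ acts by a single character on each $\mathfrak t$-weight space of $\operatorname{Lie}M$. It therefore normalizes $\mathfrak l$ and $E$.

*Conclusion.* A vector of nonzero $\mathfrak t$-weight has nonzero $T'$-weight, so is nilpotent. If $x\in\mathfrak l$ has weight zero, its Jordan components lie in $\mathfrak l$, and its semisimple part lies in $\mathfrak t$ by maximality. Thus $\mathfrak l=\mathfrak t+\mathfrak n$.

Let $Y$ be the cocharacter lattice of $T'$. Restricted subalgebras of $\operatorname{Lie}T'=Y\otimes k$ are defined over $\mathbb F_p$. Every subspace of $Y/pY$ lifts to a direct summand of $Y$. So there is a subtorus $T''\subseteq T'$ whose Lie algebra is complementary to $\mathfrak t\cap\mathfrak n$ in $\mathfrak t$.

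The smooth group $\Gamma=T''E$ has dimension at most $\dim\mathfrak l$, and its Lie algebra contains $\mathfrak l$. Hence $\operatorname{Lie}\Gamma=\mathfrak l$. ∎

### 5.3 An exponential bound is necessary

We encode an addition chain for $p$ in a graded algebra. The idea of creating large torsion through relations among weights appears in the Fibonacci example of [HS].

*Proof of Theorem C(2).* The binary expansion of $p$ gives integers
$$1=c_0<c_1<\dots<c_s=p,\qquad s\le2\log_2p,$$
in which each term after the first is a sum of two earlier terms, possibly equal. Put $I=\{0,c_0,\dots,c_{s-1}\}$.

Let $O=k1\oplus J$ be the following commutative unital algebra of dimension $n$. The space $J$ has a basis consisting of $x_i,y_i$ for $i\in I$, and $n-(2s+3)\ge0$ further vectors. Set
$$x_ix_j=y_m\quad\text{if }i,j,m\in I\text{ and }i+j\equiv m\pmod p.$$
All other products of basis vectors of $J$ are zero. Triple products in $J$ vanish, so $O$ is associative.

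Let $\eta:\mathbb G_m\to GL(O)$ have weight $1+i$ on $x_i$ and $y_i$, and weight $1$ on the other basis vectors, including $1$. Its differential is $h=\mathrm{id}+\partial$, where $\partial$ is a derivation of $O$. Write $\mu_u$ for multiplication by $u$, and put
$$\mathfrak m=kh\oplus\mu_J,\qquad\mathfrak m'=\{\xi\in\mathfrak{gl}(O):\xi(1)=0\}.$$
Both are restricted subalgebras. For $\mathfrak m$, this follows from $[h,\mu_u]=\mu_{\partial u}$, $h^p=h$ and $\mu_u^p=\mu_{u^p}$.

Evaluation at $1$ maps $\mathfrak m$ bijectively onto $O$, so $\mathfrak g=\mathfrak{gl}(O)=\mathfrak m\oplus\mathfrak m'$. Thus $\mathfrak m\times\mathfrak m'$ is the graph of the restricted operator $R=-\mathrm{pr}_{\mathfrak m'}$. Its extension $b$ to $H_1$ has graph $K=u(\mathfrak m)\otimes u(\mathfrak m')$.

Let $e_j\in H$ be the images under $\eta$ of the standard basis of $\operatorname{Dist}(\mathbb G_m)$. Then $\Delta e_j=\sum_ie_i\otimes e_{j-i}$, and $e_j$ acts on a vector of $\eta$-weight $w$ by $\binom wj$. For $j<p$ we have $e_j=\binom hj\in u(\mathfrak m)$. Hence $e_p\otimes1\in\mathcal P(b)$.

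Suppose $b$ extends to $H_2$. By Theorem A(3), some element of $\mathcal E(b)$ has the same image under $\theta$ as $e_p\otimes1$. By (3), there is $a\in\mathfrak g$ with $e_p\otimes1+(a,a)\in\mathcal E(b)$. Projecting to the first factor, we find that $v=e_p+a$ satisfies
$$\delta v\in u(\mathfrak m)\otimes u(\mathfrak m),\qquad[v,u(\mathfrak m)]\subseteq u(\mathfrak m).$$
Therefore, for $\xi\in\mathfrak m$,
$$v\triangleright\xi=[v_{(1)},\xi]S(v_{(2)})\in u(\mathfrak m)\cap\mathfrak g=\mathfrak m.$$

Let $\lambda_i$ be the coefficient of $\mu_{x_i}$ in $v\triangleright\mu_{x_i}$. Let $a_j$ and $a'_j$ be the diagonal entries of $a$ at $x_j$ and $y_j$. Suppose $i,j,m\in I$ and $i+j=m+pc$, where $c\in\{0,1\}$. We compute the $(y_m,x_j)$ entry of
$$v\triangleright\mu_{x_i}=e_p\triangleright\mu_{x_i}+[a,\mu_{x_i}].$$
Among our basis elements of $\mathfrak m$, only $\mu_{x_i}$ has a nonzero entry there. The corresponding matrix unit has $\eta$-weight $m-j=i-pc$, and $\binom{i-pc}{p}\equiv-c\pmod p$. Thus
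$$\lambda_i=-c+a'_m-a_j.$$

Taking $i=0$ gives $a'_m=a_m+\lambda_0$. Taking $j=0$ then gives $\lambda_i=\lambda_0+a_i-a_0$. So $\phi(i)=a_i-a_0$ satisfies
$$\phi(m)=\phi(i)+\phi(j)+c.$$
By induction along the chain, $\phi(c_t)=c_t\phi(1)$ for $t<s$. The last step of the chain has $m=0$ and $c=1$. It gives $0=p\phi(1)+1=1$, a contradiction. ∎

## 6. Proof of Theorem D

The listed groups define operators by §5.1. For integral $\lambda$, the $r$-th Frobenius kernel of $\Gamma_\lambda$ depends only on $\lambda\bmod p^r$, so (c) makes sense for $\lambda\in\mathbb Z_p$. On $\operatorname{Dist}(T)_r$ the operator is induced by $t\mapsto t^\lambda$, so it also determines $\lambda\bmod p^r$.

**The first Frobenius kernel.** For $p>2$, the algebra $\mathfrak g=\mathfrak{sl}_2$ is simple. Its automorphism group is $PGL_2(k)=SO_3(k)$, and every automorphism fixes a nonzero vector. Its two-dimensional subalgebras are the Borel subalgebras.

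Let $\mathfrak l$ be a restricted complement to the diagonal, with projections $\mathfrak l',\mathfrak l''$. Then $\dim\mathfrak l=3$ and $\mathfrak l'+\mathfrak l''=\mathfrak g$. There are three cases.

* One projection is $\mathfrak g$. Then $\mathfrak l$ is the graph of an endomorphism without nonzero fixed vectors, which must be zero. This is type (a).
* The dimensions are $2$ and $1$. Up to interchanging the factors, $\mathfrak l=\mathfrak b\times kx$, with $\mathfrak b$ a Borel subalgebra and $x\notin\mathfrak b$. If $x$ is not nilpotent, this is type (b). Otherwise it is type (c), with $\lambda\equiv0$ or $-1$.
* The projections are distinct Borel subalgebras $kh+\mathfrak u$ and $kh+\mathfrak u'$, where $h^{[p]}=h$. The intersections of $\mathfrak l$ with the two factors are one-dimensional ideals of these, hence equal $\mathfrak u$ and $\mathfrak u'$. Thus
$$\mathfrak l=(\mathfrak u\times\mathfrak u')+k\big((1+\lambda)h,\lambda h\big).$$
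This is restricted exactly when $\lambda^p=\lambda$, which is type (c).

We now determine inductively all extensions of an operator $b$ from $H_r$ to $H_{r+1}$.

**Type (b).** Both $\mathfrak b$ and $kx$ are self-normalizing. By (4), $\mathfrak c(b)\subseteq\mathfrak b\cap kx=0$. So the listed extension is the only one at each level.

**Type (c).** The two projections of $\mathfrak l$ have normalizers $kh+\mathfrak u$ and $kh+\mathfrak u'$, so $\mathfrak c(b)\subseteq kh$. Since $T\times T$ normalizes $\Gamma_\lambda$, equality holds at every level for the listed operators.

By Lemma 4, the extensions correspond to restricted homomorphisms $\mathfrak l^{(r)}\to kh$. These kill the twist of $\mathfrak u\times\mathfrak u'$ and send the remaining toral generator to any element of $\mathbb F_ph$. So there are exactly $p$ extensions. The $p$ lifts of $\lambda$ from $\mathbb Z/p^r$ to $\mathbb Z/p^{r+1}$ account for all of them.

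**Type (a).** Interchanging the factors replaces $\pi$ by $S\pi$, so it preserves the set of graphs. We may therefore start with the operator $b$ whose graph is $H_r\otimes1$. Both $b$ and its trivial extension have $\mathfrak c=\mathfrak g$.

By Lemma 4, the extensions correspond to restricted homomorphisms $\mathfrak g^{(r)}\to\mathfrak g$. Identifying $\mathfrak g^{(r)}$ with $\mathfrak g$ through the $\mathbb F_p$-structure, these are $0$ and the elements $\sigma\in PGL_2(k)$.

The extension attached to $\sigma$ comes from $\{(g,\sigma F^r(g))\}$. Indeed, the distribution algebra of this group contains $H_r\otimes1$, and it contains $x\otimes1+1\otimes\sigma V^rx$ for every $x$ as in Lemma 3. By Lemma 4, this extension has $\mathfrak c=0$. Its further extensions are therefore unique.

This proves that the list is complete on every $H_r$. Passing to the inverse limit gives the list for $H$.

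**Counting.** Over $\mathbb F_q$ we have $|PGL_2(\mathbb F_q)|=q^3-q$. So type (a) contributes $2+2(r-1)(q^3-q)$ operators on $H_r$.

There are $q+1$ Borel subalgebras. Outside each lie $q^2$ lines, of which $q$ are nilpotent. So type (b) contributes $2(q+1)(q^2-q)=2(q^3-q)$.

Type (c) contributes $p^rq(q+1)$. Adding the three contributions gives the formula. ∎
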